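\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{\bf Bootstrap prediction for functional time series:\\ a corrected validity theorem with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Paparoditis and Shang states that their functional sieve bootstrap consistently estimates the distribution of the prediction error given the last $k$ curves. Two examples show that the statement is false in the generality claimed. A corrected theorem is given a short, self-contained proof. We find the limit of the bootstrap distribution and obtain a necessary and sufficient condition for the original conclusion. The condition holds for functional autoregressions of order at most $k$. When both distributions are conditioned on the whole sample, or both on the last $k$ curves, the bootstrap is valid for every process whose linear innovations are independent of its past, even if the predictor is misspecified. The proof writes the bootstrap future as a forecast plus resampled forecast revisions, and an iterated autoregressive forecast as a product of orthogonal projections.
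\end{abstract}

\section{Introduction}\label{sec:intro}

A functional time series is a sequence of random curves, modeled as a stationary process ${\bf X}=\{\X_t,t\in\mathbb Z\}$ in $\Hs=L^2[0,1]$. We place the forecast origin at time $0$, so that the sample is $\X_{1-n},\dots,\X_0$. Let $\A_l=\sigma(\X_0,\dots,\X_{1-l})$. Thus $\A_n$ represents the sample and $\A_\infty$ the entire past. An estimated, possibly misspecified, model applied to the last $k$ curves yields a predictor $\wh\X_h$ of $\X_h$, with error $\Err_h=\X_h-\wh\X_h$. Prediction regions require an estimate of the conditional distribution of this error.

Autoregressive sieve methods are a standard tool for such problems. \citet{B97} studied the sieve bootstrap for scalar linear processes, and \citet{APR02} used it for prediction intervals. \citet{KPP11} showed that, for a general stationary process, it imitates a companion autoregression with independent innovations, and \citet{MK15} treated the vector case. \citet{ANH15} predicted curves by fitting a vector autoregression to principal component scores. \citet{P18} based a functional sieve bootstrap on such fits, which \citet{PWW24} applied to partial sums. \citet{C26} remarks that prediction bootstraps in score space generally presuppose homoscedasticity.

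\citet{PS23}, henceforth PS, constructed a bootstrap prediction error $\Err_h^*$ along these lines. Writing $\Law^*$ for the distribution given the data, their Theorem~3.1 asserts that
\begin{equation}\label{eq:PS}
d\big(\Law(\Err_h\mid\A_k),\,\Law^*(\Err_h^*)\big)=o_P(1)
\end{equation}
for any metric $d$ of weak convergence on $\Hs$. Their proof introduces a second bootstrap based on the true scores and uses a truncation argument. It takes bounds on inverted matrix power series, on Yule--Walker estimators and on residuals from \citet{P18}, and a convergence lemma from \citet{MK15}. We know of no other proof, and of no earlier correction.

Our aim is a simpler proof. However, \emph{the theorem cannot be proved as stated}, for two reasons. The bootstrap future starts from the last $p$ observed curves, where $p\to\infty$, so it uses more information than $\A_k$. Its natural target is therefore the one in
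\begin{equation}\label{eq:sample}
d\big(\Law(\Err_h\mid\A_n),\,\Law^*(\Err_h^*)\big)=o_P(1).
\end{equation}
In addition, the bootstrap draws linear prediction residuals independently of the past, and a nonlinear process need not have this independence.

We determine exactly when \eqref{eq:PS} and \eqref{eq:sample} hold. All processes and horizons of PS are covered. Their condition on the autoregressive fit is replaced by one that follows from the bounds used in their proof and that, for the usual estimators, can be met by an explicit rate. The argument consists of one identity and two lemmas. It needs no infinite-order autoregressive representation, Baxter inequality, power series inversion or auxiliary bootstrap. Beyond textbook probability, we cite only a standard perturbation inequality for eigenvectors.

Several ingredients have earlier sources. Our limit is the predictive counterpart of the companion process of \citet{KPP11}. Perturbing normal equations of growing order goes back to \citet{Berk74} and \citet{LR85}. Coupling residuals and errors through a common random index follows \citet{F81}, and the moment bound in Lemma~\ref{le:moments} uses the method of \citet{W05}.

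Section~\ref{sec:2} introduces linear forecasts and their finite-dimensional versions. Section~\ref{sec:3} recalls the algorithm and states the results. The counterexamples are in Section~\ref{sec:4}, conclusions in Section~\ref{sec:5}, and proofs in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:2}

\subsection{Setup and Linear Forecasts}

The integers $k,h\ge1$ are fixed, $E\X_t=0$, and $\sigma$-fields are completed. Matrices and operators carry the operator norm unless another is indicated, and $\|Z\|_q=(E\|Z\|^q)^{1/q}$. The symbols $E^*$ and $\Law^*$ denote conditioning on ${\bf X}$, which for bootstrap quantities is the same as conditioning on the sample. Convergence in probability refers to the data and the resampling jointly.

By the subsequence criterion, convergence in probability of random distributions to a random limit does not depend on the choice of $d$. We may therefore use the bounded Lipschitz metric $\beta$, for which
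\begin{equation}\label{eq:BL}
E\,\beta\big(\Law(Z\mid\A),\Law(Z'\mid\A)\big)\le E\min\{2,\|Z-Z'\|\}
\end{equation}
for every $\sigma$-field $\A$. Hence $o_P(1)$ terms can be discarded under any conditioning.

Let $\Pi_t$ be the orthogonal projection in $L^2(\Omega;\Hs)$ onto the linear past
\[
\mathcal M_t=\overline{\rm span}\{\langle\X_s,x\rangle y:\ s\le t,\ x,y\in\Hs\}.
\]
For $j\ge0$, define the linear forecast and its revision by
\[
F_{t,j}=\Pi_t\X_{t+j},\qquad D_{t,j}=F_{t,j}-F_{t-1,j+1}.
\]
Both are centered. By stationarity, each is a function of $(\X_t,\X_{t-1},\dots)$ that does not depend on $t$. For fixed $j$, the elements $D_{t,j}\in\mathcal M_t\ominus\mathcal M_{t-1}$ are orthogonal. We call $e_t=D_{t,0}=\X_t-\Pi_{t-1}\X_t$ the linear innovation. Telescoping gives
\begin{equation}\label{eq:tele}
\X_h=F_{0,h}+\sum_{s=1}^hD_{s,h-s}.
\end{equation}
If the terms of this sum were independent, its distribution would be the convolution
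\[
\nu_h=\Law(D_{0,0})*\cdots*\Law(D_{0,h-1}).
\]

\subsection{The Stacked Process of Scores}

Let $C_l=E(\X_0\otimes\X_l)$, and let $\lambda_1>\lambda_2>\cdots$ and $v_1,v_2,\dots$ be the eigenvalues and orthonormal eigenfunctions of $C_0$. Given $m=m(n)$ and $p=p(n)$, put
\[
\xi_t=(\langle\X_t,v_i\rangle)_{i\le m},\qquad z_t=(\xi_t^\top,\dots,\xi_{t-p+1}^\top)^\top,\qquad \Gamma_i=E(z_iz_0^\top),\quad i=0,1.
\]
Define $V:\mathbb R^{mp}\to\Hs$ by $Vx=\sum_{i\le m}x_iv_i$, so that $Vz_t$ is the truncated Karhunen--Lo\`eve expansion of $\X_t$. Let $\kappa_n$ be the smallest eigenvalue of $\Gamma_0$. When $\kappa_n>0$, set $M=\Gamma_1\Gamma_0^{-1}$. The first block row of $M$ is the coefficient matrix $A$ of the best linear predictor $Az_t$ of $\xi_{t+1}$, and the other rows shift the blocks of $z_t$ down. That is, $M$ is the companion matrix of $A$. Finally, let
\[
r_n=\Big(\frac1n\sum_{i=1}^m\alpha_i^{-2}\Big)^{1/2},\qquad \alpha_i=\min_{l\ne i}|\lambda_l-\lambda_i|.
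\]

\section{Bootstrap Prediction Errors}\label{sec:3}

\subsection{Bootstrap Algorithm}

In our notation, the procedure of PS reads as follows. Let $T=\{1-n,\dots,0\}$ and $J=\{p+1-n,\dots,0\}$.

\begin{enumerate}
\item[] {\bf Step 1:} Compute the sample mean $\overline\X$ and the leading eigenfunctions $\wh v_1,\dots,\wh v_m$ of the sample covariance operator $\wh C_0$. As usual, signs are taken so that $\langle\wh v_i,v_i\rangle\ge0$. For $t\in T$ let $\wh\xi_t=(\langle\X_t-\overline\X,\wh v_i\rangle)_{i\le m}$, and let $\wh\xi_t=0$ otherwise. Define $\wh z_t$ and $\wh V$ accordingly.

\item[] {\bf Step 2:} Estimate $A$ by $\wh A$, with companion matrix $\wh M$. For $t\in J$, put $\wh u_t=\wh z_t-\wh M\wh z_{t-1}$. This is the autoregressive residual padded with zeros.

\item[] {\bf Step 3:} Draw $\tau_1,\dots,\tau_h$ independently and uniformly from $J$. Starting from $z_0^*=\wh z_0$, set
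\[
z_s^*=\wh Mz_{s-1}^*+\wh u_{\tau_s}-E^*\wh u_{\tau_s},\qquad \X_h^*=\overline\X+\wh Vz_h^*+U^*.
\]
Here $U^*$ is drawn uniformly from the remainders $\X_t-\overline\X-\wh V\wh z_t$, $t\in T$, whose mean is zero.

\item[] {\bf Step 4:} Re-estimate the prediction model on a pseudo-sample ending in the $k$ observed curves. With $\wh\X_h^*$ the resulting predictor, put $\Err_h^*=\X_h^*-\wh\X_h^*$.
\end{enumerate}

PS generate the pseudo-sample backward in time. That construction enters their theorem, and ours, only through the assumed convergence of the predictor. In Step~2, the least squares and Yule--Walker estimators are given by
\begin{equation}\label{eq:fit}
\wh M=\wh\Gamma_1\wh\Gamma_0^{-1},\qquad \wh\Gamma_i=\frac1n\sum_t\wh z_{t-1+i}\,\wh z_{t-1}^\top,
\end{equation}
with summation over $t\in J$ and $t\in\mathbb Z$, respectively. If $\wh\Gamma_0$ is singular, $\wh A$ may be defined arbitrarily.

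Introduce the fitted forecasts $\wh F_{t,j}=\wh V\wh M^j\wh z_t$ and their revisions $\wh D_{t,j}=\wh F_{t,j}-\wh F_{t-1,j+1}$. Since $\wh D_{t,j}=\wh V\wh M^j\wh u_t$, solving the recursion in Step~3 gives an exact analogue of \eqref{eq:tele}:
\begin{equation}\label{eq:key}
\X_h^*=\wh F_{0,h}+\sum_{s=1}^h\big(\wh D_{\tau_s,h-s}-E^*\wh D_{\tau_s,h-s}\big)+\overline\X+U^*.
\end{equation}
This identity reduces the analysis of the bootstrap to the consistency of point forecasts.

\subsection{Bootstrap Validity}\label{sec:valid}

We work under three assumptions.

\medskip
\noindent{\bf Assumption 1:} $C_0$ is injective with distinct eigenvalues, and ${\bf X}$ is $L^4$-$\mathcal M$-approximable \citep{HK10}. That is, $\X_t=\psi(\eta_t,\eta_{t-1},\dots)$ with i.i.d.\ $\eta_t$, $\|\X_0\|_4<\infty$, and $\sum_{t\ge1}\|\X_t-\X_t^{(t)}\|_4<\infty$, where $\X_t^{(t)}$ is obtained by replacing $\eta_0,\eta_{-1},\dots$ with independent copies.

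\medskip
\noindent{\bf Assumption 2:} $m,p\to\infty$, $\kappa_n>0$, and \emph{one} of the following holds.
\begin{enumerate}
\item[(a)] $\wh A$ is either estimator in \eqref{eq:fit}, and $\sqrt m\,p^{3/2}r_n/\kappa_n\to0$.
\item[(b)] $\wh A$ is any estimator, $\|A\|=O(1)$, and $\sqrt p\,(\|\wh A-A\|+r_n)=o_P(1)$.
\end{enumerate}

\noindent{\bf Assumption 3:} $\wh\X_h$ and $\wh\X_h^*$ converge in probability to the same $\A_k$-measurable element $G$.

\medskip
We compare these with the assumptions of PS, which we label PS1--PS3. Their conditions PS1 on the process consist of Assumption~1, pure nondeterminism, mean square continuity, $\sum_l|l|\,\|C_l\|_{HS}<\infty$, and injectivity of the spectral density operator $\mathcal F_\omega$ at every frequency.

PS3 requires the estimated one-step operators $\wh g,\wh g^*:\Hs^k\to\Hs$ to converge in probability, in operator norm, to the same $g_0$. The $h$-step iterate $g_{(h)}$ of a bounded linear $g$ is a polynomial in its $k$ blocks, and so is continuous in $g$. Thus PS3 gives Assumption~3, with $G=g_{0,(h)}(\X_0,\dots,\X_{1-k})$, for the iterated predictors treated in their proof. Centering at $\overline\X$ does not affect this.

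PS2 requires $m,p\to\infty$ and
\[
\text{(i) } m^2/\sqrt p\to0,\quad \text{(ii) } r_n=O(\sqrt m\,\lambda_m^2p^{-3}),\quad \text{(iii) } \|\widetilde A-A\|_F=O_P(m^{-4}p^{-2}),
\]
where $\widetilde A$ is the estimator applied to the unobserved true scores and $\|\cdot\|_F$ is the Frobenius norm. For an unspecified estimator this does not control $\wh A$. Indeed, redefine the estimator to be zero on inputs whose sample mean is exactly zero. For Gaussian data, $\widetilde A$ is almost surely unchanged, but $\wh A=0$. The proof in PS uses two further bounds, taken from the Yule--Walker analysis of \citet{P18}:
\[
\|\widetilde A\|_F=O_P(1),\qquad \sqrt{mp}\,\|\wh A-\widetilde A\|_F=o_P(1).
\]
Together with PS2 these imply (b). So (b) covers every case in which the inputs to their proof are available.

Alternative (a) assumes nothing about estimation errors. Under PS1, the spectral density matrix of $\{\xi_t\}$ is continuous and positive definite, hence at least $\delta_mI$ for some $\delta_m>0$. Integration over frequencies gives $\kappa_n\ge2\pi\delta_m$ for every $p$. Since $m\lambda_m\to0$, condition (a) follows from PS2(ii) and $\lambda_m/\delta_m=O(p^{3/2})$. Like PS2(i), the latter only asks that $m$ grow slowly relative to $p$. It is automatic if $\mathcal F_\omega\ge cC_0$ for some $c>0$ and all $\omega$.

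The first theorem identifies what the bootstrap estimates.

\begin{theorem}\label{th:limit}
Under Assumptions 1--3, $d(\Law^*(\Err_h^*),Q_h)=o_P(1)$, where $Q_h$ is the distribution $\nu_h$ translated by the random element $F_{0,h}-G$.
\end{theorem}

Comparing this limit with the two targets gives the exact range of validity.

\begin{theorem}\label{th:iff}
Let Assumptions 1--3 hold.
\begin{enumerate}
\item[(i)] Assertion \eqref{eq:PS} holds if and only if $F_{0,h}$ is $\A_k$-measurable and $\X_h-F_{0,h}$ is independent of $\A_k$ with distribution $\nu_h$.
\item[(ii)] Assertion \eqref{eq:sample} holds if and only if $\X_h-F_{0,h}$ is independent of $\A_\infty$ with distribution $\nu_h$.
\end{enumerate}
\end{theorem}

Neither criterion involves the predictor. For $h=1$, the criterion in (ii) says that $e_1$ is independent of the past. This necessary condition turns out to be sufficient at every horizon.

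\begin{corollary}\label{co:valid}
Let Assumptions 1--3 hold and let $e_1$ be independent of $\A_\infty$.
\begin{enumerate}
\item[(i)] Assertion \eqref{eq:sample} holds, and $d\big(\Law(\Err_h\mid\A_k),\Law(\Err_h^*\mid\A_k)\big)=o_P(1)$.
\item[(ii)] If $F_{0,1}$ is $\A_k$-measurable, then \eqref{eq:PS} holds.
\item[(iii)] Let $\varphi:\Hs\to\mathbb R$ be continuous, with $Q_h\circ\varphi^{-1}$ almost surely atomless. If $q^*$ is the $\gamma$-quantile of $\Law^*(\varphi(\Err_h^*))$, $0<\gamma<1$, then $P(\varphi(\Err_h)\le q^*\mid\A_k)\to\gamma$ in probability.
\end{enumerate}
\end{corollary}

The independence condition holds for Gaussian processes. It also holds if $\X_t=\sum_{j\ge1}\Phi_j\X_{t-j}+\varepsilon_t$, where the $\Phi_j$ are bounded linear operators, the series converges in mean square, and $\varepsilon_t$ is independent of the past. Part (ii) then applies if $\Phi_j=0$ for $j>k$. By part (iii), bootstrap regions such as $L^2$ balls have the right coverage given the last $k$ curves throughout this class, even when \eqref{eq:PS} fails.

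\section{Counterexamples}\label{sec:4}

Take $k=h=1$, $v_i(x)=\sqrt2\sin(i\pi x)$, independent standard normal variables $N_{i,t}$, and
\[
\varepsilon_t=\sum_{i\ge1}2^{1-i}N_{i,t}v_i,
\]
with covariance operator $C_\varepsilon$. Let $\wh g=\wh g^*=g_0$, where $g_0(x)=2\langle x,v_2\rangle v_1$, so that PS3 holds. Both processes below have the form $\X_t=f(\X_{t-1},\X_{t-2},\dots)+\varepsilon_t$ postulated by PS. They are mean square continuous, causal functions of the $\varepsilon_t$ with geometrically decaying or finite memory. The remaining parts of PS1 can be read from the formulas given for $C_0$ and $\mathcal F_\omega$.

Use Yule--Walker estimators with $p=m^5$. For fixed $m$ we have $r_n\to0$, and $\widetilde A\to A$ almost surely by the ergodic theorem. A diagonal argument therefore gives a sequence $m(n)\to\infty$ for which both PS2 and Assumption~2(a) hold.

\medskip
\noindent{\bf Example 1:} Let $\X_t=\frac12\X_{t-2}+\varepsilon_t$. Then $C_0=\frac43C_\varepsilon$ and $2\pi\mathcal F_\omega=|1-\frac12e^{-2{\rm i}\omega}|^{-2}C_\varepsilon$. The even and odd subsequences are independent, so $\Law(\Err_1\mid\A_1)$ converges to $N(-G,\frac43C_\varepsilon)$. By Theorem~\ref{th:limit}, $\Law^*(\Err_1^*)$ converges to $N(\frac12\X_{-1}-G,C_\varepsilon)$. Hence \eqref{eq:PS} fails for a Gaussian second-order autoregression predicted from one lag.

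\medskip
\noindent{\bf Example 2:} Let
\[
\X_t=\big(4\langle\X_{t-1},v_2\rangle^2-1\big)v_1+\varepsilon_t=(N_{2,t-1}^2-1)v_1+\varepsilon_t.
\]
The variables $\langle\X_t,v_i\rangle$ are uncorrelated for distinct pairs $(i,t)$. Thus $2\pi\mathcal F_\omega=C_0$, with eigenvalues $3,\frac14,\frac1{16},\dots$. Moreover, $F_{0,1}=0$, $\nu_1=\Law(\X_0)$, and $G=Nv_1$ with $N=N_{2,0}$. The limits of $\langle\Err_1,v_1\rangle$ and $\langle\Err_1^*,v_1\rangle$ are represented by
\[
Z+(N^2-1)-N\qquad\text{and}\qquad Z+(\widetilde Z^2-1)-N,
\]
where $Z,\widetilde Z$ are standard normal and independent of each other and of $\A_\infty$. Given any $\A_l$, $1\le l\le\infty$, their variances are $1$ and $3$. Their unconditional third moments are $14$ and $8$. So the claim fails whether the distributions are conditioned on the last curves, on the sample, or on nothing.

\section{Conclusions}\label{sec:5}

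The bootstrap future behaves like the best linear forecast plus independent copies of the forecast revisions. The proof in PS compares the laws of $\X_h^*$ and $\X_h$ without following their dependence on the observed past, and it is in this dependence that the two differ in the examples. With independent linear innovations and matching conditioning, the method is valid and accounts for misspecification of the predictor, as its authors intended.

Two matters are not settled here. We make no claim about fits that satisfy PS2 but neither alternative of Assumption~2. Also, like Theorem~3.1 of PS, our results concern weak convergence in $\Hs$. Their further statements on uniform variance estimation and supremum-norm bands are not addressed.

\section{Auxiliary Results and Proofs}\label{sec:proofs}

\begin{lem}\label{le:moments}
Under Assumption 1, $\rho_n:=\|\overline\X\|+(\sum_{i\le m}\|\wh v_i-v_i\|^2)^{1/2}=O_P(r_n)$, and
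\begin{equation}\label{eq:scores}
\|\wh V-V\|\le\rho_n,\qquad \|\wh\xi_t-\xi_t\|\le\rho_n(1+\|\X_t\|),\quad t\in T.
\end{equation}
If $pr_n\to0$, then $\|\wh\Gamma_i-\Gamma_i\|=O_P(pr_n)$, $i=0,1$, for both choices in \eqref{eq:fit}.
\end{lem}

\noindent{\bf Proof:} Let a prime indicate that $\eta_0$ alone is replaced by an independent copy. The numbers $\theta_t=\|\X_t-\X_t'\|_4$ vanish for $t<0$ and are at most $2\|\X_t-\X_t^{(t)}\|_4$ for $t\ge1$, so they are summable. Let $Z_t$ be $\X_t$, or $\X_t\otimes\X_{t-l}$ with $l\ge0$ and the Hilbert--Schmidt norm. Write
\[
Z_t-EZ_t=\sum_{i\ge0}\Delta_{t,i},\qquad \Delta_{t,i}=E(Z_t\mid\eta_s,s\le t-i)-E(Z_t\mid\eta_s,s<t-i).
\]
For fixed $i$ the $\Delta_{t,i}$ are orthogonal and identically distributed, and $\Delta_{i,i}=E(Z_i-Z_i'\mid\eta_s,s\le0)$. Their $L^2$ norms are thus at most $\theta_i$ in the first case and $\|\X_0\|_4(\theta_i+\theta_{i-l})$ in the second. Summing over $i$ gives
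\begin{equation}\label{eq:root}
\Big\|\sum_{t=1}^L(Z_t-EZ_t)\Big\|_2\le c\sqrt L,\qquad\text{with $c$ independent of $L$ and $l$.}
\end{equation}
In particular, $\|\overline\X\|$ and $\|\wh C_0-C_0\|$ are $O_P(n^{-1/2})$. The inequality $\|\wh v_i-v_i\|\le2\sqrt2\,\alpha_i^{-1}\|\wh C_0-C_0\|$ \citep[Lemma~4.3]{Bosq00} and $n^{-1/2}\le\alpha_1r_n$ yield $\rho_n=O_P(r_n)$. The $i$th coordinate of $\wh\xi_t-\xi_t$ is $\langle\X_t,\wh v_i-v_i\rangle-\langle\overline\X,\wh v_i\rangle$, so \eqref{eq:scores} follows from the Cauchy--Schwarz and Bessel inequalities.

Now let $pr_n\to0$, which implies $p=o(\sqrt n)$. Each of the $p^2$ blocks of $\wh\Gamma_i$ has the form $n^{-1}\sum_t\wh\xi_{t+l}\wh\xi_t^\top$, with between $n-p$ and $n$ consecutive terms and all indices in $T$. By \eqref{eq:scores}, removing the hats changes every block, in Frobenius norm, by at most the same quantity
\[
(2\rho_n+\rho_n^2)\,n^{-1}\sum_{t\in T}(1+\|\X_t\|)^2=O_P(r_n).
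\]
By \eqref{eq:root}, the resulting block differs from that of $\Gamma_i$ by $O(n^{-1/2}+p/n)=O(r_n)$ in root mean square, uniformly over blocks. Adding the squared Frobenius norms completes the proof. \hfill$\Box$

\begin{lem}\label{le:forecast}
Let Assumptions 1 and 2 hold and fix $j\ge0$. If $\tau=\tau(n)$ is independent of ${\bf X}$ and takes values in $\{p-n,\dots,0\}$, then $E^*\|\wh F_{\tau,j}-F_{\tau,j}\|=o_P(1)$.
\end{lem}

\noindent{\bf Proof:} We compare both forecasts with $VM^jz_\tau$.

\emph{Approximation.} Let $\Pi_{t,n}$ be the orthogonal projection onto the closed subspace
\[
\{Bz_t:\ B:\mathbb R^{mp}\to\Hs\text{ linear}\}\subset\mathcal M_t.
\]
Each element $\langle\X_s,v_i\rangle y$ with $s\le t$ lies in this subspace for all large $n$, and these elements span a dense subspace of $\mathcal M_t$. Hence $\Pi_{t,n}\to\Pi_t$ strongly. As projections are contractions, $Z_n\to Z$ in $L^2$ implies $\Pi_{t,n}Z_n\to\Pi_tZ$.

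Since $z_{t+1}-Mz_t$ is uncorrelated with $z_t$, we have $\Pi_{t,n}(Bz_{t+1})=BMz_t$ for every $B$. Also $Vz_j\to\X_j$ in $L^2$. Therefore
\[
VM^jz_0=\Pi_{0,n}\cdots\Pi_{j-1,n}(Vz_j)\ \longrightarrow\ \Pi_0\cdots\Pi_{j-1}\X_j=F_{0,j}\quad\text{in }L^2,
\]
the products being empty if $j=0$. By stationarity, $E\|VM^jz_\tau-F_{\tau,j}\|\to0$.

\emph{Estimation.} For an invertible matrix $W$, put $B=VM^jW^{-1}$ and $\wh B=\wh V\wh M^jW^{-1}$. By \eqref{eq:scores}, $E^*\|\wh z_\tau-z_\tau\|=O_P(\sqrt p\,r_n)$, and so
\begin{equation}\label{eq:est}
E^*\|\wh F_{\tau,j}-VM^jz_\tau\|\le\|\wh B-B\|\,E^*\|Wz_\tau\|+\|\wh B\|\,\|W\|\,O_P(\sqrt p\,r_n).
\end{equation}

Under (a), take $W=\Gamma_0^{-1/2}$ and $\epsilon_n=pr_n/\kappa_n$. Then $\sqrt{mp}\,\epsilon_n\to0$, and $pr_n\le\lambda_1\epsilon_n$ because $\kappa_n\le\lambda_1$. The vectors $Wz_t$ have identity covariance. Thus $E\|Wz_\tau\|^2=mp$, and by the Cauchy--Schwarz inequality
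\[
K:=WMW^{-1}=E\big[(Wz_1)(Wz_0)^\top\big]\quad\text{satisfies}\quad\|K\|\le1.
\]
Lemma~\ref{le:moments} gives $W\wh\Gamma_0W=I+O_P(\epsilon_n)$ and $W\wh\Gamma_1W=K+O_P(\epsilon_n)$. So $\wh\Gamma_0$ is invertible with probability tending to one, and
\[
\wh K:=W\wh MW^{-1}=(W\wh\Gamma_1W)(W\wh\Gamma_0W)^{-1}=K+O_P(\epsilon_n).
\]
The maps $V$ and $\wh V$ use only the first $m$ coordinates, and the first $m$ rows of $W^{-1}$ have Gram matrix ${\rm diag}(\lambda_1,\dots,\lambda_m)$. Hence $\|VW^{-1}\|\le\sqrt{\lambda_1}$ and $\|(\wh V-V)W^{-1}\|\le\sqrt{\lambda_1}\rho_n$. Since $B=VW^{-1}K^j$ and $\wh B=\wh VW^{-1}\wh K^j$, we obtain $\|\wh B-B\|=O_P(\epsilon_n)$ and $\|\wh B\|=O_P(1)$. The right side of \eqref{eq:est} is then
\[
O_P\big(\sqrt{mp}\,\epsilon_n+r_n\sqrt{p/\kappa_n}\big)=O_P(\sqrt{mp}\,\epsilon_n)=o_P(1).
\]

Under (b), take $W=I$. Here $\|M\|\le1+\|A\|=O(1)$ and $\|\wh M-M\|=\|\wh A-A\|$, so $\|\wh B-B\|=o_P(p^{-1/2})$ and $\|\wh B\|=O_P(1)$. As $E\|z_\tau\|^2\le pE\|\X_0\|^2$, the right side of \eqref{eq:est} is again $o_P(1)$. \hfill$\Box$

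\medskip
\noindent{\bf Proof of Theorem \ref{th:limit}:} Either alternative of Assumption~2 implies $r_n\to0$ and $p=o(n)$. Consider the terms of \eqref{eq:key}. Lemma~\ref{le:moments} gives $\overline\X=o_P(1)$. Sample principal components give the best least squares fit among $m$-dimensional affine subspaces, so
\[
E^*\|U^*\|^2\le n^{-1}\sum_{t\in T}\|\X_t-Vz_t\|^2.
\]
The right side has expectation $\sum_{i>m}\lambda_i\to0$. Lemma~\ref{le:forecast}, with $\tau=0$, $\tau_s$ and $\tau_s-1$, removes all hats in \eqref{eq:key} at a cost of $o_P(1)$. Finally, $E^*D_{\tau_s,j}$ is an average of $n-p$ orthogonal elements of equal norm, and so tends to zero in $L^2$. With Assumption~3 we obtain
\[
\Err_h^*=F_{0,h}-G+\sum_{s=1}^hD_{\tau_s,h-s}+o_P(1).
\]
Given ${\bf X}$, the element $F_{0,h}-G$ is fixed and the $h$ summands are independent. The law of $D_{\tau_s,j}$ is the empirical distribution of $\{D_{t,j},t\in J\}$. This converges weakly to $\Law(D_{0,j})$ almost surely, by the ergodic theorem applied to a countable convergence-determining family of bounded continuous functions. Weak continuity of convolution and \eqref{eq:BL} finish the proof. \hfill$\Box$

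\medskip
\noindent{\bf Proof of Theorem \ref{th:iff}:} By \eqref{eq:BL} and Assumption~3, $\Law(\Err_h\mid\A_k)\to\Law(\X_h-G\mid\A_k)$ in probability. Using also martingale convergence on the same countable family, $\Law(\Err_h\mid\A_n)\to\Law(\X_h-G\mid\A_\infty)$ in probability. By Theorem~\ref{th:limit}, assertions \eqref{eq:PS} and \eqref{eq:sample} are therefore equivalent to
\[
\Law(\X_h-G\mid\A_l)=Q_h\quad\text{almost surely},
\]
with $l=k$ and $l=\infty$, respectively. If this equality holds, comparing means gives $F_{0,h}=E(\X_h\mid\A_l)$, which is $\A_l$-measurable. Given that measurability, translation by $G-F_{0,h}$ shows that the equality is equivalent to $\Law(\X_h-F_{0,h}\mid\A_l)=\nu_h$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{co:valid}:} In the decomposition $\langle\X_t,x\rangle y=\langle F_{t-1,1},x\rangle y+\langle e_t,x\rangle y$, the first term belongs to $\mathcal M_{t-1}$ and the second is orthogonal to it. So $\mathcal M_t\ominus\mathcal M_{t-1}$ is the closed span of the elements $\langle e_t,x\rangle y$, and $D_{t,j}$ is a function of $e_t$. By stationarity, each $e_t$ is independent of $(\X_s)_{s<t}$. The summands in \eqref{eq:tele} and $\A_\infty$ are thus mutually independent, and Theorem~\ref{th:iff}(ii) gives \eqref{eq:sample}. The rest of (i) follows from convexity of $\beta$:
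\[
E\,\beta\big(\Law(\Err_h\mid\A_k),\Law(\Err_h^*\mid\A_k)\big)\le E\,\beta\big(\Law(\Err_h\mid\A_n),\Law^*(\Err_h^*)\big)\to0.
\]

In (ii), iterating $\X_t=F_{t-1,1}+e_t$ expresses $\X_h$ through $\X_0,\dots,\X_{1-k}$ and $e_1,\dots,e_h$. Hence $F_{0,h}=E(\X_h\mid\A_\infty)$ is $\A_k$-measurable, and Theorem~\ref{th:iff}(i) applies.

For (iii), consider the distribution functions of $\varphi(\Err_h)$ and $\varphi(\Err_h^*)$ given $\A_n$. By continuous mapping and P\'olya's theorem, both converge uniformly, in probability, to the continuous distribution function of $Q_h\circ\varphi^{-1}$. Since $q^*$ is $\A_n$-measurable, $P(\varphi(\Err_h)\le q^*\mid\A_n)\to\gamma$ in probability, and hence in $L^1$. Now condition on $\A_k$. \hfill$\Box$

\end{document}
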